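# $L^2$-models of small representations from a Fresnel integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möllers and Schwarz realized the small unitary quotients of degenerate principal series with abelian nilradical on $L^2$-spaces of Levi orbits. We give a short proof of their theorem. Up to a null set the orbit is a vector bundle, and one Weyl group element acts by the Euclidean Fourier transform in its fibres. The proof uses no Bessel operators, no special functions, no $K$-types and no case-by-case computation.

## 1. The theorem

### Setting

Let $G$ be a connected noncompact simple Lie group with finite centre, and let $P=LN$ be a maximal parabolic subgroup with $N$ abelian. Then $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak l\oplus\mathfrak n$ is the decomposition into the $-1,0,1$ eigenspaces of an element $Z$, and $L$ is the centralizer of $Z$. Let $\theta$ be a Cartan involution with $\theta Z=-Z$. Put $K=G^\theta$ and $\bar P=L\bar N$. We write $gx$ for $\mathrm{Ad}(g)x$, and $e^ux$ for $\mathrm{Ad}(\exp u)x$.

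Let $r$ be the rank of the compact symmetric space $G/P$. A maximal set of strongly orthogonal long restricted roots in $\mathfrak n$ gives the standard *frame* of commuting $\mathfrak{sl}_2$-triples $(E_j,H_j,F_j)$, $1\le j\le r$, with $E_j\in\mathfrak n$ and $F_j=-\theta E_j$. Let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with $\langle E_j,\theta E_j\rangle=1$, and put $|x|^2=\langle x,\theta x\rangle$. Put
$$p=\tfrac12\operatorname{tr}(\operatorname{ad}H_j|_{\mathfrak n}),\qquad \chi_s(l)=|\det(l|_{\mathfrak n})|^{s/p}.$$
The $\chi_s$, $s\in\mathbb R$, are all the positive characters of $L$, and $\chi_s(\exp tH_j)=e^{2st}$.

The degenerate principal series $\pi_s$ is the action by left translation on
$$I(s)=\{f\in C^\infty(G): f(gln)=\chi_{s+p/2}(l)^{-1}f(g)\}.$$
Writing $f(y)=f(\exp y)$ embeds $I(s)$ in $\mathcal S'(\bar{\mathfrak n})$, as a space of functions of polynomial growth containing $\mathcal S(\bar{\mathfrak n})$. Let
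$$\mathcal Ff(x)=\hat f(x)=\int_{\bar{\mathfrak n}}e^{i\langle x,y\rangle}f(y)\,\mathrm dy,$$
and give $\mathfrak n$ the dual Lebesgue measure. Put $\tilde I(s)=\mathcal F I(s)\subset\mathcal S'(\mathfrak n)$, with the transported topology and $G$-action.

The structure constants $d_+,d_-$ and $d=(d_++d_-)/2$ are recalled in (S3) below. As in [MS17], we assume $d_+=d_-$. This excludes only Hermitian groups of tube type and the algebras $\mathfrak{so}(q_1,q_2)$ with $q_1\ne q_2$. Section 6 treats those too.

Fix $0\le k\le r-1$ and put
$$o=E_1+\dots+E_k,\qquad \mathcal O=Lo,\qquad \lambda=kd,\qquad \nu=\tfrac12(p-\lambda).$$
An *equivariant measure* on $\mathcal O$ is a nonzero Radon measure $\mu$ on this manifold such that $\mu(lS)=\chi(l)\mu(S)$ for some positive character $\chi$ of $L$. It is automatically a smooth positive density.

**Theorem.** *Suppose that $\mathcal O$ carries an equivariant measure $\mu$.*

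**(a)** *Every $\varphi\in\tilde I(\nu)$ is a continuous function on a neighbourhood of $\mathcal O$, and $\varphi|_{\mathcal O}\in L^2(\mathcal O,\mu)$.*

**(b)** *The map $T\varphi=\varphi|_{\mathcal O}\,\mu$ is a continuous intertwining operator $\tilde I(\nu)\to\tilde I(-\nu)$. Its kernel is $\tilde I_0(\nu)=\{\varphi:\varphi|_{\mathcal O}=0\}$. Its image $\tilde I_0(-\nu)$ is a closed irreducible subrepresentation, isomorphic to $\tilde I(\nu)/\tilde I_0(\nu)$.*

**(c)** *Identify $\psi\mu$ with $\psi$. The $L^2$ inner product on $\tilde I_0(-\nu)$ is $G$-invariant, and the action extends to an irreducible unitary representation $\varrho$ of $G$ on $L^2(\mathcal O,\mu)$. Its space of smooth vectors is $\tilde I_0(-\nu)$.*

This is the main theorem of [MS17], the $L^2$-model theorem of its introduction. Our $\nu$ is their $\nu_k$.

### Earlier proofs

For Hermitian groups the $L^2$-models are due to Rossi–Vergne [RV] and Sahi [Sa92]. For non-Hermitian groups with $P$ conjugate to $\bar P$ they are due to Dvorsky–Sahi [DS99, DS03], who start from the unitarizability proved in [Sa95] and estimate the spherical vector. Barchini–Sepanski–Zierau [BSZ] treat this case through zeta distributions. Kobayashi–Ørsted [KØ] treat the indefinite orthogonal groups. Hilgert–Kobayashi–Möllers [HKM] treat $k=1$ for Jordan algebras, using Bessel operators.

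To my knowledge, the only proof in the present generality is that of [MS17]. It has three parts.

- Bessel operators on Jordan pairs are shown to be tangential to $\mathcal O$ and symmetric. This uses a summation identity checked case by case.
- Their radial parts are computed, and the spherical vector is identified with a multivariable $K$-Bessel function.
- That function and its derivatives are estimated in $L^1$ and $L^2$. A theorem of Clerc on its boundary values is used to define $T$.

### What is new

The new contribution is the proof. It replaces those three parts by two elementary facts.

1. The $\mu$-measures of unit balls are bounded (Lemma 2). So the inverse Fourier transform realizes $L^2(\mathcal O,\mu)$ as a space of measurable functions, and $G$ already acts on measurable functions.
2. Fresnel's integral shows that one element $w\notin\bar P$ acts unitarily on this space (Lemma 4).

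Since $\bar P$ and $w$ generate $G$, there are no relations to check and no Lie algebra representation to integrate. The proof also gives the restriction in (a) pointwise for all smooth vectors. In [MS17] it is defined on $K$-finite vectors and then extended abstractly.

Several ideas are borrowed. Extending a representation of a parabolic subgroup by a Fourier transform goes back to Weil [We], and to Kazhdan–Savin [KS] for minimal representations. In each fibre, Lemma 4 is the classical pseudoconformal symmetry of the Schrödinger equation. Reduction of the rank by one triple at a time is familiar from the Fourier–Jacobi method [Wei, HS]. Passing from a bound on balls to a local $L^2$ estimate is standard in Fourier analysis; compare [St].

## 2. Standard facts

We use the Peirce decomposition and the spectral theorem in the following form; see [Lo75], [Lo77, §11] and [Ka].

**(S1)** Fix one triple $(E,H,F)$ of the frame, and let subscripts denote eigenvalues of $\operatorname{ad}H$. Then
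$$\mathfrak n=\mathfrak n_0\oplus\mathfrak n_1\oplus\mathfrak n_2,\qquad 
\mathfrak l=\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1,\qquad
\bar{\mathfrak n}=\bar{\mathfrak n}_{-2}\oplus\bar{\mathfrak n}_{-1}\oplus\bar{\mathfrak n}_0 .$$
In particular $\mathfrak l_{\pm1}$ are abelian.

The spaces $\mathfrak n_2$ and $\bar{\mathfrak n}_{-2}$ are restricted root spaces, and they generate a copy of $\mathfrak{so}(\dim\mathfrak n_2+1,1)$. So $(-\theta b,H,b)$ is an $\mathfrak{sl}_2$-triple for every unit vector $b\in\bar{\mathfrak n}_{-2}$.

If $r\ge2$, then $\mathfrak n_0$ and $\bar{\mathfrak n}_0$ generate a simple graded algebra $\mathfrak g'$ of the same kind as $\mathfrak g$. It commutes with $\mathfrak n_2$ and $\bar{\mathfrak n}_{-2}$, and the other $r-1$ triples form a frame of it.

**(S2)** Every $x\in\mathfrak n$ is $(K\cap L)$-conjugate to some $\sum t_jE_j$ with $|t_1|\ge\dots\ge|t_r|$. The number of nonzero coefficients of an element $\sum t_jE_j$ depends only on its $L$-orbit and is called the *rank*. Hence there are finitely many $L$-orbits. After replacing some pairs $E_j,F_j$ by their negatives, any given orbit of rank $k$ becomes $L(E_1+\dots+E_k)$.

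**(S3)** Take $H=H_r$ in (S1). Then $\bar{\mathfrak n}_{-1}=V_0\oplus\dots\oplus V_{r-1}$, where $H_j$, for $1\le j<r$, acts by $-1$ on $V_j$ and by $0$ on the other summands. For $1\le j<r$, the quadratic form
$$v\mapsto\langle E_j,[v,[v,E_r]]\rangle$$
on $V_j$ is nondegenerate of signature $(d_+,d_-)$, and $\dim V_j=2d>0$. (If $r=1$, put $d_\pm=0$.)

We also use the following two results.

**Fresnel's integral** [Hö, Theorem 7.6.1]. Let $\beta$ be a nondegenerate symmetric bilinear form on a real vector space. Normalize Lebesgue measure so that
$$W_\beta\psi(u)=\int e^{i\beta(u,u')}\psi(u')\,\mathrm du'$$
is unitary. Let $A$ be invertible, with $\beta(\cdot,A\,\cdot)$ symmetric. Let $\sigma$ be the *index* of this form, that is, the number of positive squares minus the number of negative squares. Then, as tempered distributions in $u$,
$$W_\beta\Big[e^{-\frac i2\beta(u-u_0,A(u-u_0))}\Big]
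=e^{-i\pi\sigma/4}\,|\det A|^{-1/2}\,e^{\,i\beta(u,u_0)+\frac i2\beta(u,A^{-1}u)}. \tag{1}$$

**Closed range** (Casselman–Wallach [Wa, §11.6]). A continuous intertwining operator between smooth admissible Fréchet representations of finite length and moderate growth has closed range. The spaces $I(s)$ are such representations. So is the space of smooth vectors of an irreducible unitary representation, which is moreover irreducible. This theorem is also used in [MS17]. We need it only in the last step, to identify the image of $T$.

## 3. The orbit and its measure

This section does not use the signature in (S3). By (S2), its results therefore hold for every equivariant measure on every orbit of rank $k<r$.

Unless stated otherwise, $(E,H,F)=(E_r,H_r,F_r)$, and $L_0$ is the centralizer of $H$ in $L$. Because $k<r$, we have $L_0o\subset\mathfrak n_0$. For $\zeta\in L_0o$ define
$$\beta_\zeta(u,u')=\langle\zeta,[u,[u',F]]\rangle,\qquad u,u'\in\mathfrak l_1 .$$
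This form is symmetric because $\mathfrak l_1$ is abelian. Let $U_\zeta$ be the quotient of $\mathfrak l_1$ by its radical. Let $\mathrm d_\zeta u$ be the Lebesgue measure on $U_\zeta$ that makes $W_{\beta_\zeta}$ unitary.

**Lemma 1.** *We have $\dim U_\zeta=2\lambda$. The map $(\zeta,u)\mapsto e^u\zeta$ identifies the vector bundle $(U_\zeta)$ over $L_0o$ with an open subset $\mathcal O^\circ\subset\mathcal O$ of full measure. On this subset*
$$\mathrm d\mu=\mathrm d_\zeta u\,\mathrm d\mu_0(\zeta)\tag{2}$$
*for a smooth density $\mu_0$ on $L_0o$. The character of $\mu$ is $\chi_\lambda$.*

*Proof.* By $\mathfrak{sl}_2$-theory, $u\mapsto v=[u,F]$ is a bijection $\mathfrak l_1\to\bar{\mathfrak n}_{-1}$, with inverse $v\mapsto[v,E]$. Write $v=\sum v_j$ as in (S3). Comparing weights gives
$$\beta_o(u,u)=-\langle o,[v,[v,E]]\rangle=-\sum_{j=1}^k\langle E_j,[v_j,[v_j,E]]\rangle.\tag{3}$$
So $\dim U_o=2kd$.

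Next, $\beta_\zeta(u,u')=-\langle[u,\zeta],[u',F]\rangle$, and $\bar{\mathfrak n}_{-1}$ is dual to $\mathfrak n_1$. The radical of $\beta_\zeta$ is therefore $\{u:[u,\zeta]=0\}$. Thus the $U_\zeta$ form an $L_0$-homogeneous vector bundle. The components of $e^u\zeta$ in $\mathfrak n_0$ and $\mathfrak n_1$ are $\zeta$ and $[u,\zeta]$. So the bundle is identified with the homogeneous space $\mathcal O^\circ=\exp(\mathfrak l_1)L_0o$.

The big Bruhat cell $\exp(\mathfrak l_1)L_0\exp(\mathfrak l_{-1})$ is open and of full measure in $L$. Since $\mathfrak l_{-1}$ annihilates $\mathfrak n_0$, its image in $\mathcal O$ is $\mathcal O^\circ$. Hence $\mathcal O^\circ$ is open and of full measure.

The unipotent group $\exp\mathfrak l_1$ preserves $\mu$ and acts on the fibres by translations. This gives (2). Finally, $\exp tH$ fixes $\zeta$ and multiplies $u$ by $e^t$, so it multiplies $\mu$ by $e^{2\lambda t}$. Hence $\chi=\chi_\lambda$. ∎

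**Lemma 2.** *Regard $\mu$ as a measure on $\mathfrak n$. Then $\sup_{x\in\mathfrak n}\mu(B(x,1))<\infty$.*

*Proof.* We use induction on $k$, for all $G$ at once. For $k=0$, $\mu$ is a point mass. Let $k\ge1$. Then $0<2\lambda\le\dim\mathfrak n_1\le 2p$.

In this proof only, subscripts refer to $H_1$. Suppose the $\mathfrak n_2$-component $a$ of $x\in\mathfrak n$ is nonzero. Then $u\mapsto v=[u,a]$ is a bijection $\mathfrak l_{-1}\to\mathfrak n_1$, so we can write uniquely
$$x=e^u(a+z)=a+v+\big(z+\tfrac12[u,v]\big),\qquad z\in\mathfrak n_0 .$$
(For matrices, $z$ is the Schur complement of the entry $a$.) We use $(a,v,z)$ as coordinates.

The group $\exp\mathfrak l_{-1}$ preserves $\mu$, fixes $a$ and $z$, and translates $v$. By (S1), the connected group with Lie algebra $[\mathfrak n_2,\bar{\mathfrak n}_{-2}]=\mathbb RH_1\oplus\mathfrak{so}(\mathfrak n_2)$ fixes $z$ and acts on $a$ by all dilations and rotations. Its compact factor preserves $\mu$ and $\mathrm da\,\mathrm dv$. The element $\exp tH_1$ multiplies $|a|$ by $e^{2t}$, $\mathrm da\,\mathrm dv$ by $e^{2pt}$, and $\mu$ by $e^{2\lambda t}$. Hence, over each of the one or two components of $\mathfrak n_2\setminus\{0\}$,
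$$\mathrm d\mu=|a|^{\lambda-p}\,\mathrm da\,\mathrm dv\,\mathrm d\mu'(z),\tag{4}$$
where $\mu'$ is a smooth density on the corresponding slice $\{z:\pm E_1+z\in\mathcal O\}$.

Let $L'\subset L$ be the Levi subgroup of the connected group with Lie algebra $\mathfrak g'$. It fixes $a$ and acts linearly on $v$ and $z$, so $\mu'$ is $L'$-equivariant. By (S2) for $\mathfrak g'$ and for $\mathfrak g$, the slice is a finite union of $L'$-orbits of rank $k-1<r-1$. By induction, $\mu'$ is bounded on unit balls.

When $x$ ranges over a unit ball, $(a,v)$ stays in a unit ball, and for fixed $(a,v)$ so does $z$. Since $\lambda\le p$, formula (4) bounds $\mu$ uniformly on all unit balls on which $|a|\ge1$. By (S2), every ball $B(x,1)$ with $|x|\ge R:=2\sqrt r$ is $(K\cap L)$-conjugate to such a ball.

In particular the shell $\{R\le|x|\le2R\}$ has finite measure. The dilations $\exp tZ$ show that $\mu$ is homogeneous of degree $\lambda\dim\mathfrak n/p>0$. Summing over dyadic shells gives $\mu(B(0,2R))<\infty$, which covers the remaining unit balls. ∎

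Put $\mathcal H=L^2(\mathcal O,\mu)$. By Lemma 2, $\psi\mu$ is a tempered distribution for each $\psi\in\mathcal H$. So we have an injective map
$$\mathcal E\psi=\mathcal F^{-1}(\psi\mu).$$
If $\psi$ is also integrable, then $\mathcal E\psi(y)=\int e^{-i\langle x,y\rangle}\psi(x)\,\mathrm d\mu(x)$. In general,
$$\int_{\bar{\mathfrak n}} f\,\overline{\mathcal E\psi}\,\mathrm dy=\int_{\mathcal O}\hat f\,\bar\psi\,\mathrm d\mu,\qquad f\in C_c^\infty(\bar{\mathfrak n}).\tag{5}$$

**Corollary 3.** *$\mathcal E$ maps $\mathcal H$ continuously into $L^2_{\rm loc}(\bar{\mathfrak n})$.*

*Proof.* Fix a ball $B\subset\bar{\mathfrak n}$ and $\eta\in C_c^\infty(\bar{\mathfrak n})$ equal to $1$ on $B$. For $f\in C_c^\infty(B)$ we have $\hat f=\hat\eta*\hat f$, so $|\hat f|^2\le\|\hat\eta\|_1\,(|\hat\eta|*|\hat f|^2)$. Therefore
$$\int|\hat f|^2\,\mathrm d\mu\le\|\hat\eta\|_1\,\|\hat f\|_2^2\;\sup_{x'}\int|\hat\eta(x-x')|\,\mathrm d\mu(x)\le C_B\|f\|_2^2$$
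by Lemma 2 and Plancherel's theorem. Now use (5). ∎

## 4. One Weyl group element

Let $\mathcal M$ be the space of measurable functions $h$ on $G$, modulo null functions, that satisfy
$$h(gln)=\chi_{\lambda/2}(l)^{-1}h(g).$$
This is the transformation law of $I(-\nu)$, and $G$ acts on $\mathcal M$ by left translation $\pi_{-\nu}$. Since $\bar NP$ has full measure in $G$, we may identify $\mathcal M$ with the space of all measurable functions on $\bar{\mathfrak n}$ modulo null functions. By Corollary 3, $\mathcal E$ embeds $\mathcal H$ in $\mathcal M$.

Let $w=\exp\frac\pi2(E-F)$. Let $W$ be the operator on $\mathcal H$ that acts by $W_{\beta_\zeta}$ on each fibre $U_\zeta$. It is unitary by (2).

**Lemma 4.** $\ \pi_{-\nu}(w^{-1})\,\mathcal E=\mathcal E\,W$.

*Proof.* Let $y\in\bar{\mathfrak n}$ have $\bar{\mathfrak n}_{-2}$-component $a\neq0$. Write $a=tb$ with $t>0$ and $|b|=1$.

*The action of $w$.* Put $w_b=\exp\big(-\frac\pi2(b+\theta b)\big)$, so that $w=w_F$. Under the triple $(-\theta b,H,b)$, the space $\mathfrak l_1\oplus\bar{\mathfrak n}_{-1}$ is a sum of two-dimensional modules. Hence $w_b^2=-1$ on it, and $w_bu=[u,b]$ for $u\in\mathfrak l_1$. With $t^H=\exp((\log t)H)$, we also have
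$$w_b\exp(tb)\in\exp(-b/t)\,t^H N .$$
This is the identity
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&0\\-1/t&1\end{pmatrix}\begin{pmatrix}t&1\\0&1/t\end{pmatrix},$$
which lifts to every covering of $SL_2(\mathbb R)$.

Each $w_b$ sends $H$ to $-H$ and fixes $Z-H/2$. So $m=ww_b^{-1}$ lies in $K\cap L_0$. Put
$$a^*=-t^{-1}mb,\qquad A=t\,m|_{\mathfrak l_1}.$$
On $\mathfrak l_1$ we have $wm=-w_b^{-1}=w_b$ and $mw_bm^{-1}=wm^{-1}$. These two identities give
$$[u,a]=wAu,\qquad [u,a^*]=-wA^{-1}u\qquad(u\in\mathfrak l_1).\tag{6}$$

Since $[\mathfrak l_1,a]=\bar{\mathfrak n}_{-1}$, we can write $y=e^{u_0}(a+z)$ with $u_0\in\mathfrak l_1$ and $z\in\bar{\mathfrak n}_0$. Put $y^*=a^*+wu_0+z\in\bar{\mathfrak n}$. Because $wz=z$,
$$w\exp y=\exp(wu_0+z)\,w\exp(a)\exp(-u_0)\ \in\ \exp(y^*)\,m\,t^H\exp(-u_0)N .$$
Consequently
$$\big(\pi_{-\nu}(w^{-1})h\big)(y)=t^{-\lambda}h(y^*),\qquad h\in\mathcal M.\tag{7}$$

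*The action of $W$.* Fix $\zeta\in L_0o$, and note that $\beta_\zeta(u,u')=\langle\zeta,[u,wu']\rangle$. By (6),
$$\beta_\zeta(u,Au')=\langle\zeta,[u,[u',a]]\rangle.\tag{8}$$
This is symmetric, so $A$ preserves the radical of $\beta_\zeta$ and acts on $U_\zeta$. Since $A/t$ is orthogonal, $|\det A|=t^{2\lambda}$ on $U_\zeta$.

The form (8) has index $0$. For $\zeta=o$ and $a=\pm F$, this follows from (3) and $d_+=d_-$. It then holds for $\zeta=o$ and all $a\ne0$, because the form is nondegenerate on $U_o$ and each component of $\bar{\mathfrak n}_{-2}\setminus\{0\}$ contains $F$ or $-F$. Conjugating by $L_0$ gives it for all $\zeta$.

Now let $x=e^u\zeta$. Since $\zeta$ pairs nontrivially only with $\bar{\mathfrak n}_0$, formula (6) gives
$$\begin{aligned}
\langle x,y\rangle&=\langle\zeta,e^{u_0-u}(a+z)\rangle=\langle\zeta,z\rangle+\tfrac12\beta_\zeta\big(u-u_0,A(u-u_0)\big),\\
\langle x,y^*\rangle&=\langle\zeta,e^{-u}y^*\rangle=\langle\zeta,z\rangle-\beta_\zeta(u,u_0)-\tfrac12\beta_\zeta(u,A^{-1}u).
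\end{aligned}$$
So Fresnel's integral (1) says exactly that, on each fibre,
$$W_{\beta_\zeta}\big[e^{-i\langle x,y\rangle}\big]=t^{-\lambda}e^{-i\langle x,y^*\rangle}.\tag{9}$$

*Comparison.* Let $\psi\in C_c^\infty(\mathcal O^\circ)$. Then $W\psi$ has compact support in $\zeta$ and decreases rapidly in $u$, uniformly in $\zeta$. So it is integrable. The kernel of $W_{\beta_\zeta}$ is symmetric, so (2) and (9) give
$$\mathcal EW\psi(y)=t^{-\lambda}\,\mathcal E\psi(y^*).$$
By (7), this is the lemma for $\psi$. Such $\psi$ are dense in $\mathcal H$. The general case follows from Corollary 3, by passing to almost everywhere convergent subsequences. ∎

## 5. Proof of the theorem

### Step 1. The unitary representation

Consider the set of $g\in G$ for which there is a unitary operator $\varrho(g)$ on $\mathcal H$ with
$$\pi_{-\nu}(g)\,\mathcal E=\mathcal E\,\varrho(g).\tag{10}$$
This set is a subgroup. Since $\mathcal E$ is injective, $\varrho(g)$ is unique and $\varrho$ is a homomorphism on the subgroup.

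The subgroup contains $\bar P$. Indeed, $\pi_{-\nu}(\exp y_0)h(y)=h(y-y_0)$ and $\pi_{-\nu}(l)h(y)=\chi_{\lambda/2}(l)h(l^{-1}y)$. As $\mu$ has character $\chi_\lambda$, (10) holds with the unitary operators
$$\varrho(\exp y_0)\psi(x)=e^{i\langle x,y_0\rangle}\psi(x),\qquad \varrho(l)\psi(x)=\chi_{\lambda/2}(l)^{-1}\psi(l^{-1}x).\tag{11}$$

By Lemma 4 the subgroup contains $w$. Hence it contains $w\exp(\mathbb RF)w^{-1}=\exp\mathbb RE$. It then contains $N$, because $L$ acts irreducibly on $\mathfrak n$. So it contains the open set $\bar NLN$, and it equals $G$.

A bounded operator commuting with $\varrho(\bar N)$ is multiplication by a function, since characters of $\mathfrak n$ separate the points of $\mathcal O$. If it also commutes with $\varrho(L)$, that function is almost everywhere constant. Thus $\varrho$ is irreducible, even on $\bar P$.

### Step 2. The intertwining operator

Let $I^2(\pm\nu)$ be the completion of $I(\pm\nu)$ in the norm of $L^2(K)$. It is a continuous Hilbert space representation with smooth vectors $I(\pm\nu)$. As a space of functions on $\bar{\mathfrak n}$, it is a weighted $L^2$-space. With Haar measure on $K$ suitably normalized, the two spaces are dual under the $G$-invariant pairing
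$$(f,h)=\int_K f\bar h=\int_{\bar{\mathfrak n}}f\bar h\,\mathrm dy .$$

Finitely many $K$-translates of the unit ball of $\bar{\mathfrak n}$ cover the compact space $G/P$. So Corollary 3 and (10) show that $\mathcal E:\mathcal H\to I^2(-\nu)$ is bounded. Let
$$\mathcal R=\mathcal E^*:I^2(\nu)\to\mathcal H$$
be its adjoint for this pairing. By (10) and (5),
$$\mathcal R\,\pi_\nu(g)=\varrho(g)\,\mathcal R,\qquad\quad \mathcal Rf=\hat f|_{\mathcal O}\quad\text{for } f\in C_c^\infty(\bar{\mathfrak n}).\tag{12}$$
Since $\mathcal E$ is injective, $\mathcal R$ has dense range. Hence $\varrho$ is strongly continuous.

Bounded intertwining operators act continuously on smooth vectors. We therefore have continuous intertwining operators
$$I(\nu)\xrightarrow{\ \mathcal R\ }\mathcal H^\infty\xrightarrow{\ \mathcal E\ }I(-\nu).\tag{13}$$

### Step 3. $\mathcal R$ is pointwise restriction

Put $H_o=H_1+\dots+H_k$ and $F_o=F_1+\dots+F_k$. Write $\mathfrak n=\mathfrak z\oplus\mathfrak t$, the orthogonal sum of the kernel and the image of $\operatorname{ad}H_o$. Let $Q\subset L$ be the subgroup fixing $\mathfrak z$ pointwise, with Lie algebra $\mathfrak q$. We claim that
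$$[\mathfrak q,o]=[\mathfrak l,o]=\mathfrak t .$$

Both $o$ and $H_o$ annihilate $\mathfrak z$, so $F_o$ does too. Applying $\theta$ gives $[o,\theta\mathfrak z]=0$. Hence $[\mathfrak l,o]$ is orthogonal to $\mathfrak z$ and lies in $\mathfrak t$. Conversely, for $x\in\mathfrak n$ the element $[x,F_o]$ lies in $\mathfrak q$, and $[[x,F_o],o]=[H_o,x]$. This proves the claim.

So the vector fields from $\mathfrak q$ span the tangent spaces of $\mathcal O$ near $o$. By (11) and the Sobolev inequality,
$$|\psi(o)|\le C\sum_D\|\varrho(D)\psi\|_{\mathcal H}\qquad\text{for smooth }\psi,$$
where $D$ runs over a basis of the elements of degree at most $\dim\mathfrak n$ in $\mathcal U(\mathfrak q)$. Define
$$\|f\|_*=\sum_D\|\pi_\nu(D)f\|_{I^2(\nu)},$$
where now $D$ runs over such a basis for $\mathcal U(\mathfrak l)$.

Let $f\in C_c^\infty(\bar{\mathfrak n})$ and $z\in\mathfrak z$. Multiplication by $e^{i\langle z,\cdot\rangle}$ is unitary on $I^2(\nu)$ and commutes with $\pi_\nu(Q)$. Apply the Sobolev inequality to $\psi=\mathcal R(e^{i\langle z,\cdot\rangle}f)=\hat f(\cdot+z)|_{\mathcal O}$. By (12) and the boundedness of $\mathcal R$, we get $|\hat f(o+z)|\le C\|f\|_*$, with $C$ independent of $z$. Replacing $f$ by $\pi_\nu(l^{-1})f$ gives
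$$|\hat f(l(o+z))|\le C(l)\,\|f\|_*,\tag{14}$$
with $C(l)$ locally bounded on $L$.

The map $(l,z)\mapsto l(o+z)$ is a submersion along $z=0$, because $[\mathfrak l,o]+\mathfrak z=\mathfrak n$. So by (14), each point of $\mathcal O$ has a neighbourhood $\Omega$ in $\mathfrak n$ such that
$$\sup_\Omega|\hat f|\le C_\Omega\|f\|_*\qquad\text{for all } f\in C_c^\infty(\bar{\mathfrak n}).$$

Now let $f\in I(\nu)$. Put $f_j(y)=\eta(y/j)f(y)$, where $\eta\in C_c^\infty(\bar{\mathfrak n})$ equals $1$ near $0$. The algebra $\mathfrak l$ acts by linear vector fields plus constants, and linear vector fields commute with dilations. So the Leibniz rule and dominated convergence give $\|f-f_j\|_*\to0$.

It follows that $\hat f_j$ converges uniformly on each $\Omega$. It also converges to $\hat f$ in $\mathcal S'$, so $\hat f$ is continuous on $\Omega$. Finally $\hat f_j|_{\mathcal O}=\mathcal Rf_j\to\mathcal Rf$ in $\mathcal H$. Therefore
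$$\hat f|_{\mathcal O}=\mathcal Rf\qquad\text{for all }f\in I(\nu).$$
This proves (a).

### Step 4. Conclusion

By Step 3, $T\hat f=(\mathcal Rf)\mu=\mathcal F(\mathcal E\mathcal Rf)$. By (13), $T$ is a continuous intertwining operator $\tilde I(\nu)\to\tilde I(-\nu)$. Its kernel is $\tilde I_0(\nu)$, since $\mu$ is a positive density and $\hat f|_{\mathcal O}$ is continuous.

Both maps in (13) have closed range. The first is nonzero and $\mathcal H^\infty$ is irreducible, so the first is onto. The second is injective. Hence the image of $T$ is the closed subrepresentation $\{\psi\mu:\psi\in\mathcal H^\infty\}$, and
$$\tilde I(\nu)/\tilde I_0(\nu)\cong\mathcal H^\infty\cong\tilde I_0(-\nu).$$
By (10), $G$ acts on this image through the irreducible unitary representation $\varrho$. This proves (b) and (c). ∎

## 6. Complements

### The cases $d_+\ne d_-$

For these cases [MS17] refers to earlier work, where the principal series is twisted by a character. The proof above covers them as well.

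The hypothesis $d_+=d_-$ was used only to show that (8) has index $0$. Suppose $d_+\neq d_-$ and $k\geq1$. Then $F$ and $-F$ give different indices, so $\bar{\mathfrak n}_{-2}=\mathbb RF$. Let $\sigma(\zeta)$ be the index of $\beta_\zeta$. By (3), $\sigma(o)=-s$, where $s=k(d_+-d_-)$. For $l\in L_0$ we have $\sigma(lo)=\pm\sigma(o)$, with the sign of the scalar by which $l$ acts on $F$.

Multiply $W$ by $e^{i\pi\sigma(\zeta)/4}$. Then (9) holds as written for $b=F$, and acquires the factor $i^{\sigma(\zeta)}$ for $b=-F$.

Twist $I(\pm\nu)$ and $\mathcal M$ by a character $\varepsilon$ of the component group of $L$. Then (7) acquires the factor $\varepsilon(m)^{-1}$, where $m=1$ for $b=F$ and $m=w^2$ for $b=-F$. In (11), $\varrho(l)$ is multiplied by $\varepsilon(l)$. Nothing else changes. So **the theorem holds for the twisted series whenever**
$$\varepsilon(w^2)=i^{-\sigma(\zeta)}\quad\text{for all }\zeta\in L_0o .$$
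Such a character exists in both families.

* Let $G=SO_0(q_1,q_2)$ with $q_1+q_2$ even. Then $k=1$ and $\sigma(\zeta)=\pm(q_1-q_2)$. The group $L$ acts by scalars on the isotropic line fixed by $P$, and $w^2$ acts by $-1$. Take the sign of this scalar to the power $(q_1-q_2)/2$.

* Let $G$ be Hermitian of tube type. Then $F$ and $-F$ are not conjugate, so $\sigma(\zeta)=-s$ for all $\zeta$. The centre of $\mathfrak k$ is spanned by $\sum_j(E_j-F_j)$. This element is orthogonal to $\mathfrak k\cap\mathfrak l$ but not to $E-F$. So, after passing to a finite cover of $G$, the group $K$ has a character that is trivial on $\exp(\mathfrak k\cap\mathfrak l)$ and sends $\exp\vartheta(E-F)$ to $e^{is\vartheta/2}$. Its restriction to $K\cap L$ defines $\varepsilon$.

### The auxiliary results of [MS17]

Two ingredients of the original proof now follow from the theorem.

First, $\mathfrak n$ acts on $\tilde I(\nu)\supset\mathcal S(\mathfrak n)$ by differential operators. Up to a factor $i$, these are the Bessel operators of [MS17]. They are tangential to $\mathcal O$ because $\ker T$ is invariant, and they are symmetric because $\varrho$ is unitary.

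Second, for $d_+=d_-$ the known composition series [Sa95, Zh, MS14] shows that $I(\nu)$ has a unique irreducible quotient $J(\nu)$, which is spherical and of rank $k$. This fact is also quoted in [MS17], and it was not used above. It identifies our quotient with $J(\nu)$. The spherical vector of $\tilde I(-\nu)$ therefore lies in $\tilde I_0(-\nu)\subset L^2(\mathcal O,\mu)$.

We have not reproved the explicit $K$-Bessel formula for that vector, or the list of orbits that carry an equivariant measure. Neither is part of the theorem, and the proof needs neither.
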